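\documentclass{amsart}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MP}{\operatorname{MP}}

\title[Associative Yang-Baxter equation and periodic perturbations]
{Associative Yang-Baxter equation and periodic perturbations
on square-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

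\begin{document}

\begin{abstract}
We give a short proof, with all signs, of the theorem of Lekili and Polishchuk
realizing the trigonometric solutions of the associative Yang-Baxter equation as
triple Massey products of two curves on a square-tiled surface. We pull the
perturbation of the curves back from the torus, so that one doubly periodic
picture serves for every surface. The solution then appears as the sum of the
resolvents of two permutation matrices and a count of rectangles. No cyclic
$A_\infty$-structure is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $r(u,v)$ be a meromorphic function near the origin of $\C^2$ with values in
$\Mat_n(\C)\ot\Mat_n(\C)$. It solves the associative Yang-Baxter equation (AYBE)
if
\begin{equation}\label{AYBE}
\begin{split}
r^{12}(-u',v)\,r^{13}(u+u',v+v')&-r^{23}(u+u',v')\,r^{12}(u,v)\\
&+r^{13}(u,v+v')\,r^{23}(u',v')=0,
\end{split}
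\end{equation}
where the superscripts say in which factors of $\Mat_n(\C)^{\ot 3}$ the tensor is
placed. It is \emph{skew-symmetric} if $r^{21}(-u,-v)=-r(u,v)$. The equation
without parameters goes back to Aguiar \cite{Aguiar}. Polishchuk \cite{pol02}
found \eqref{AYBE} as an identity between triple Massey products in cyclic
$A_\infty$-categories, and obtained elliptic solutions from vector bundles on
elliptic curves.

Suppose that $n>1$ and that $r$ is a skew-symmetric solution which is a
nondegenerate tensor for generic $(u,v)$. One calls $r$ \emph{trigonometric} if,
up to a constant factor, $r=\frac{1\ot 1}{u}+r_0(v)+O(u)$, and the image of $r_0$
in $\mathfrak{sl}_n\ot\mathfrak{sl}_n$ is a trigonometric classical $r$-matrix in
the sense of Belavin and Drinfeld \cite{BD}. Following work of Schedler
\cite{sch}, these solutions were classified in \cite{pol09}. We recall the
relevant data in the form given to them in \cite{LP}.

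\begin{defi}
Let $S$ be a set with $n$ elements, let $C_1,C_2$ be two $n$-cycles on $S$, and
let $A\subsetneq S$. Then $(S,C_1,C_2,A)$ is an \emph{associative
Belavin-Drinfeld structure} if $C_1C_2$ and $C_2C_1$ agree on $A$. For $k,m>0$ we
put
$$A(k,m)=\{a\in S \mid C_1^iC_2^ja\in A \text{ whenever } 0\le i<k,\ 0\le j<m\}.$$
This set is empty unless $k,m<n$.
\end{defi}

Vector bundles on cycles of projective lines account for only some of these
structures \cite{pol09}. Lekili and Polishchuk \cite{LP} attached to every one of
them a square-tiled surface $\Sigma$ with two exact closed curves $L_1,L_2$ (see
Sec.~\ref{surface-sec}). Rank one local systems with monodromies $e^x$ and $e^y$
make these curves into objects $L_1^x$ and $L_2^y$ of the Fukaya category
$\FF(\Sigma)$. The triple Massey product along
$L_1^{x_1}\to L_2^{y_1}\to L_1^{x_2}\to L_2^{y_2}$ then defines a tensor
$r^{x_1x_2}_{y_1y_2}$ (see Sec.~\ref{Massey-sec}). Our purpose is to give a
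simpler proof of the main result of \cite{LP}, for which we keep its original name.

\begin{thmB}
For every associative Belavin-Drinfeld structure, in suitable bases, one has
$r^{x_1x_2}_{y_1y_2}=r(x_2-x_1,y_2-y_1)$, where, with $\la=e^{u/n}$ and
$\mu=e^{v/n}$,
\begin{equation}\label{main-eq}
\begin{aligned}
r(u,v)={}&\frac{1}{e^u-1}\sum_{\substack{0\le k<n\\ a\in S}}
   \la^k\, e_{C_1^ka,C_1^ka}\ot e_{aa}
 +\frac{1}{e^v-1}\sum_{\substack{0<m\le n\\ a\in S}}
   \mu^m\, e_{a,C_2^ma}\ot e_{C_2^ma,a}\\
&+\sum_{\substack{k,m>0\\ a\in A(k,m)}}\Big(
   \la^{-k}\mu^{-m}\, e_{C_2^ma,a}\ot e_{C_1^ka,C_1^kC_2^ma}\\[-3mm]
&\hspace{35mm}
  -\la^{k}\mu^{m}\, e_{C_1^ka,C_1^kC_2^ma}\ot e_{C_2^ma,a}\Big).
\end{aligned}
\end{equation}
This function is a skew-symmetric solution of the AYBE.
\end{thmB}

Here $e_{ab}$ are the matrix units. Separating the terms $k=0$ and $m=n$ of the
first two sums gives the formula as it is printed in \cite{LP}.

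The classification theorem \cite[Thm.\ 0.1(ii)]{pol09} says that every
trigonometric solution can be written, in some basis, as
$$c_0\,e^{\kappa uv}\exp[u(1\ot\alpha)+v(\beta\ot 1)]\;r(c_1u,c_2v)\,
\exp[-u(\alpha\ot 1)-v(\beta\ot 1)].$$
Here $r$ is one of the functions \eqref{main-eq}, $c_i\in\C^*$, $\kappa\in\C$, and
$\alpha,\beta$ are diagonal matrices such that $\alpha\ot1+1\ot\alpha$ and
$\beta\ot1+1\ot\beta$ commute with $r$. So Theorem B shows that, up to these
transformations, all trigonometric solutions come from Fukaya categories. This
includes the strongly nondegenerate ones considered in \cite{LP}. The
classification plays no role in the proof of Theorem B.

In the original proof each curve is perturbed so as to meet itself twice. The
computation goes in three stages ($n=1$, then $A=\emptyset$, then any $A$), with
the perturbation adapted to the matrix entry at hand. The first two sums in
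\eqref{main-eq} are assembled from small squares, two families of thin
rectangles, and correction terms. The AYBE is then derived from cyclic symmetry,
which is supplied by a theorem of Fukaya \cite{Fukaya}; the alternative is the
direct verification in \cite{pol09}. Polishchuk \cite{pol20} later obtained the
same solutions from orders over a nodal cubic, but that work concerns different
categories and does not compute the Fukaya products.

Our proof rests on two observations. The first is that it pays to use \emph{more}
intersection points. We perturb the curves on the torus and pull the perturbation
back, so that each curve meets its copy $2n$ times. The extra crossings rule out
all thin rectangles, and the small squares have the wrong orientation. The two
Floer differentials become the matrices $\la C_1-1$ and $\mu^{-1}C_2^{-1}-1$, and
the first two sums in \eqref{main-eq} are, up to sign, their inverses. There is no
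division into cases. The second observation is that the one instance of cyclic
symmetry needed for the AYBE is itself an $A_\infty$-relation, so it holds in any
minimal model.

The surface, the two families of objects, and the interpretation of the last sum
in \eqref{main-eq} by rectangles are due to \cite{LP}, and for $n=1$ our picture is
a variant of theirs. Perturbing by a Morse function is Floer's device
\cite{Floer}, and perturbed curves on a torus are drawn in the plane in the same
way in \cite{LPer}. The passage from the $A_\infty$-relation with five inputs to
the AYBE is that of \cite[Thm.\ 1]{pol02}. The relation with four inputs is the
classical juggling formula for Massey products (cf.\ \cite{May}). We use no result
of \cite{LP}, and their Theorems A and C are not treated here.

Section \ref{setup-sec} contains the definitions and the general facts about
Fukaya categories that we use. In Section \ref{proof-sec} we list the polygons and
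prove Theorem B.

\section{Square-tiled surfaces and their Fukaya categories}\label{setup-sec}

\subsection{The surface and its rectangles}\label{surface-sec}

Let $(s,t)$ be the standard coordinates on $\R^2$ and let $\T=\R^2/\Z^2$. Consider
the covering of $\T\setminus\{(\frac12,\frac12)\}$ with fibre $S$ over the origin,
in which a unit step to the right leads from $a$ to $C_1a$, and a unit step up
leads from $a$ to $C_2a$. For $a\in A$ the boundary of the unit square with lower
left corner $a$ closes up, so it surrounds an unramified puncture. Filling these
punctures gives the surface $\Sigma$ and a local diffeomorphism
$\phi:\Sigma\to\T$. Thus $[0,1]^2$ lifts to $\Sigma$ with $(0,0)\mapsto a$ exactly
when $a\in A$. Put
$$L_1=\phi^{-1}\{t=0\},\qquad L_2=\phi^{-1}\{s=0\}.$$
These are circles, and $L_1\cap L_2=S$. This is the construction of
\cite[Sec.\ 2.1]{LP}, translated and rotated by a quarter turn.

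\begin{lem}\label{rect-lem}
For $k,m>0$, the rectangle $[0,k]\times[0,m]$ lifts to $\Sigma$ with
$(0,0)\mapsto a$ if and only if $a\in A(k,m)$. The lift is unique and sends
$(i,j)$ to $a_{ij}=C_1^iC_2^ja$.
\end{lem}

\begin{proof}
Lifts through a local diffeomorphism are unique. Moving first up and then right,
we see that a lift sends $(i,j)$ to $a_{ij}$. Restricting it to the unit squares
gives $a\in A(k,m)$.

Conversely, if $a\in A(k,m)$, the unit square at $(i,j)$ lifts with its corner at
$a_{ij}$. These lifts fit together provided that $C_1a_{ij}=a_{i+1,j}$ and
$C_2a_{ij}=a_{i,j+1}$. The first equality is clear. The second holds for $i=0$,
and passes from $i$ to $i+1$ because $a_{ij}\in A$.
\end{proof}

Since $A\neq S$, the surface is not compact, so $\phi^*(ds\wedge dt)$ has a
primitive. The classes of $L_1$ and $L_2$ are independent, as their intersection
number is $n$. Hence we may add a closed form to the primitive so that both curves
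become exact. We write $\FF(\Sigma)$ for the exact Fukaya category over $\C$,
graded by the horizontal line field.

A grading of a curve is a continuous real function $\theta$ on it, its
\emph{phase}, such that $e^{\pi i\theta}$ is tangent to the curve. This vector
orients the curve. We give $L_1$ the phase $0$ and $L_2$ the phase $-\frac12$, so
that $L_1$ points \emph{right} and $L_2$ points \emph{down}.

We spread the monodromies evenly. On $L_1^x$, parallel transport multiplies by
$e^{x/n}$ each time we cross $s\in\frac12+\Z$ going \emph{right}. On $L_2^y$, it
multiplies by $e^{y/n}$ each time we cross $t\in\frac12+\Z$ going \emph{up}.
Elsewhere both local systems are trivialized.

\subsection{Products in the Fukaya category}\label{Fukaya-sec}

We use the conventions of \cite{seidelbook}, in which the $A_\infty$-relations read
\begin{equation}\label{ainf-eq}
\sum_{j,l}(-1)^{|z_1|+\dots+|z_j|-j}\,
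\m_{d-l+1}(z_d,\dots,\m_l(z_{j+l},\dots,z_{j+1}),z_j,\dots,z_1)=0.
\end{equation}
Hamiltonian isotopic curves define isomorphic objects, and
$\Hom^*(K,K)=H^*(K;\C)$ for a closed exact curve $K$ with a rank one local system.
We also need the usual combinatorial description of the products
(\cite[Sec.\ 13]{seidelbook}, \cite[Sec.\ 7]{seidelgenus2}; it is summarized in
\cite[Sec.\ 2]{LPer}).

Let $K_0,\dots,K_d$ be pairwise transverse, with no triple points. For $i<j$ the
complex $CF^*(K_i,K_j)$ has the basis $K_i\cap K_j$, and a point has degree
$\lceil\theta_j-\theta_i\rceil$. The coefficient of $z_0$ in $\m_d(z_d,\dots,z_1)$
is a sum over orientation-preserving immersed polygons with convex corners. The
boundary of such a polygon, read counterclockwise, runs from $z_0$ along $K_0$ to
$z_1$, then along $K_1$ to $z_2$, and so on, returning to $z_0$ along $K_d$. The
polygon contributes the holonomy around its boundary, multiplied by
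\begin{itemize}
\item $(-1)^{|z_i|}$ for each $0<i<d$ such that the side on $K_i$ runs against the
orientation of $K_i$;
\item $(-1)^{|z_d|+|z_0|}$ if the side on $K_d$ runs against the orientation of
$K_d$.
\end{itemize}
In the references, each curve also has a marked point, which records its spin
structure and contributes a sign when crossed. We absorb this sign into the local
system. This translates $x$ and $y$ by $\pi i$ and does not affect $u$ or $v$.

\subsection{Triple Massey products and the tensor $r$}\label{Massey-sec}

Let $z_i\in CF^*(K_{i-1},K_i)$, $i=1,2,3$, be cocycles, and suppose that
$CF^*(K_0,K_2)$ and $CF^*(K_1,K_3)$ are acyclic. Choose $h_1,h_2$ with
$\m_1(h_1)=\m_2(z_2,z_1)$ and $\m_1(h_2)=\m_2(z_3,z_2)$. The cohomology class
\begin{equation}\label{MP-eq}
\MP(z_3,z_2,z_1)=\m_3(z_3,z_2,z_1)-\m_2(h_2,z_1)-\m_2(z_3,h_1)
\end{equation}
does not depend on the choices. It is preserved by $A_\infty$-functors
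\cite[Prop.\ 1.1]{pol02}. In particular, it can be computed after replacing the
objects by isomorphic ones, and it equals $\m_3$ in any minimal model.

The points $a\in S$ give a basis $(f_a)$ of $\Hom^*(L_1^x,L_2^y)$, which lies in
degree $0$. The space $\Hom^*(L_2^y,L_1^x)$ lies in degree $1$. Fix a generator
$\xi$ of $H^1(L_1;\Z)$. The Calabi-Yau pairing is given by
$$\m_2(g,f)=\langle g,f\rangle\,\xi,\qquad
\langle f,g\rangle=-\langle g,f\rangle.$$
Let $(g_a)$ be the dual basis, so that $\m_2(g_b,f_a)=\de_{ab}\,\xi$. For
$e^{x_1}\ne e^{x_2}$ and $e^{y_1}\neq e^{y_2}$, consider the morphisms
$$L_1^{x_1}\xrightarrow{f_a}L_2^{y_1}\xrightarrow{g_b}L_1^{x_2}
\xrightarrow{f_c}L_2^{y_2}\xrightarrow{g_d}L_1^{x_1}$$
and define
\begin{equation}\label{r-def}
r^{x_1x_2}_{y_1y_2}=\sum_{a,b,c,d} r_{cd,ab}\;e_{cd}\ot e_{ab},\qquad
r_{cd,ab}=\langle\MP(f_c,g_b,f_a),g_d\rangle.
\end{equation}
Equivalently,
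\begin{equation}\label{r-coeff}
\MP(f_c,g_b,f_a)=-\sum_d r_{cd,ab}\,f_d.
\end{equation}
That the pairing is perfect and that the required complexes are acyclic will be
seen in Sec.~\ref{proof-B-sec}. There we also fix the sign of $\xi$; the opposite
choice replaces $r$ by $-r$.

\section{Trigonometric solutions from a periodic perturbation}\label{proof-sec}

\subsection{Four curves and their polygons}\label{polygon-sec}

Put $\eps=\frac1{10}$ and
$$X=L_1,\quad Y=L_2,\quad X'=\phi^{-1}\{t=\eps\cos2\pi s\},\quad
Y'=\phi^{-1}\{s=\eps\cos2\pi t\}.$$
The cosine has mean zero, so $X'$ is Hamiltonian isotopic to $X$, and $Y'$ to $Y$.
We carry the gradings along these isotopies. We equip $X,Y,X',Y'$ with local
systems with parameters $x_1,y_1,x_2,y_2$, by the rule of Sec.~\ref{surface-sec}.
Let $u=x_2-x_1$, $v=y_2-y_1$, $\la=e^{u/n}$ and $\mu=e^{v/n}$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=4.2]
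\fill[gray!45, even odd rule]
  plot[domain=-0.25:0.25,samples=40] (\x,{0.1*cos(360*\x)}) -- cycle
  plot[domain=-0.25:0.25,samples=40] ({0.1*cos(360*\x)},\x) -- cycle;
\foreach \n in {0,1} {
  \draw[red,thick,->] (-0.5,\n) -- (1.5,\n);
  \draw[red,->] plot[domain=-0.5:1.5,samples=120] (\x,{\n+0.1*cos(360*\x)});
  \draw[blue,thick,<-] (\n,-0.5) -- (\n,1.5);
  \draw[blue,<-] plot[domain=-0.5:1.5,samples=120] ({\n+0.1*cos(360*\x)},\x);
}
\node[red,right] at (1.5,0) {\footnotesize $X$};
\node[red,right] at (1.5,-0.1) {\footnotesize $X'$};
\node[blue,above] at (0.02,1.5) {\footnotesize $Y$};
\node[blue,above] at (-0.12,1.5) {\footnotesize $Y'$};
\fill (0,0) circle (0.011);
\fill (0.25,0) circle (0.011);
\fill (-0.25,0) circle (0.011);
\fill (0,0.25) circle (0.011);
\fill (0,-0.25) circle (0.011);
\fill (0,0.1) circle (0.011);
\fill (0.75,0) circle (0.011);
\node at (-0.05,-0.05) {\footnotesize $a$};
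\node at (-0.06,0.145) {\footnotesize $g_a$};
\node at (0.3,0.05) {\footnotesize $p_a$};
\node at (-0.3,0.05) {\footnotesize $\bar p_a$};
\node at (0.06,0.29) {\footnotesize $\bar q_a$};
\node at (0.06,-0.29) {\footnotesize $q_a$};
\node at (0.68,0.06) {\footnotesize $\bar p_{C_1a}$};
\node at (0.91,-0.06) {\footnotesize $C_1a$};
\node at (-0.09,0.94) {\footnotesize $C_2a$};
\draw (0.5,0.5) circle (0.02);
\end{tikzpicture}
\caption{The four curves, lifted to the plane. The point in the middle is filled
in $\Sigma$ if and only if $a\in A$.}
\label{fig}
\end{figure}

Near each $a\in S$ the four curves bound a small square (see Figure~\ref{fig}). We
write $g_a$ for its corner in $CF^1(Y,X')$, and $f_a$ for each of its corners in
$CF^0(X,Y)$, $CF^0(X,Y')$ and $CF^0(X',Y')$. We will check that this agrees with
the notation of Sec.~\ref{Massey-sec}. In coordinates centred at $a$, the remaining
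intersection points are
\begin{align*}
p_a&=(\tfrac14,0)\in CF^0(X,X'), & \bar p_a&=(-\tfrac14,0)\in CF^1(X,X'),\\
q_a&=(0,-\tfrac14)\in CF^0(Y,Y'), & \bar q_a&=(0,\tfrac14)\in CF^1(Y,Y').
\end{align*}

\begin{lem}\label{polygon-lem}
The polygons in $\Sigma$ whose sides, read counterclockwise, lie on a subsequence
of $(X,Y,X',Y')$ are the following:
\begin{itemize}
\item[(i)] the lunes between consecutive points of $X\cap X'$, or of $Y\cap Y'$;
\item[(ii)] for each $a\in S$, the four shaded triangles of Figure~\ref{fig};
\item[(iii)] for each $k,m>0$ and $a\in A(k,m)$, two quadrilaterals following the
$k\times m$ rectangle with lower left corner $a$: one with $X$ at the bottom and
$Y$ on the right, the other with $X$ at the top and $Y$ on the left.
\end{itemize}
\end{lem}

\begin{proof}
Project a polygon to $\T$ and lift it to the plane. Each side becomes an arc of one
of the graphs in Figure~\ref{fig}. The winding number of the boundary around a
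point counts the preimages of that point, so it is never negative. In particular,
if the boundary is a simple loop, then it runs counterclockwise and the polygon is
the region it encloses.

We claim that the sides on $X$ and $X'$ cannot cross. A crossing would have
$s\in\frac14+\frac12\Z$. Vertical lines close to it miss $Y$ and $Y'$, so they meet
the boundary just twice, once on each of these two sides. The winding number
between the two sides would then be $+1$ on one side of the crossing and $-1$ on
the other, which is impossible. Likewise, the sides on $Y$ and $Y'$ cannot cross.

A horizontal and a vertical graph meet only once, so by the claim every bigon is a
lune. Similarly, every triangle is one of the two pieces into which the third curve
cuts a lune. The two pieces have opposite cyclic orders of sides, and the one with
the prescribed order is shaded.

For a quadrilateral, let the sides on $X,X'$ lie near the lines $t=j,j'$, and the
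sides on $Y,Y'$ near the lines $s=i,i'$, where $i,i',j,j'\in\Z$. If exactly one of
$i=i'$ and $j=j'$ holds, then two opposite sides cross. If both hold, we have a
small square, around which the order $X,Y,X',Y'$ is clockwise. Hence $i\ne i'$ and
$j\neq j'$. Any four such graphs bound an embedded quadrilateral with convex
corners, and the order of its sides is counterclockwise precisely in the two
positions in (iii).

It remains to lift these polygons back to $\Sigma$. The map $\phi$ is a covering
over the closed $\eps$-neighbourhood of the grid. The lunes and triangles lie in
this neighbourhood, so they lift at every $a\in S$. A quadrilateral differs from
the straight rectangle only inside this neighbourhood, so its lifts are given by
Lemma~\ref{rect-lem}.
\end{proof}

\begin{prop}\label{product-prop}
The differentials are
\begin{equation}\label{m1-eq}
\m_1(p_a)=\la\,\bar p_{C_1a}-\bar p_a,\qquad
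\m_1(q_a)=\mu^{-1}\bar q_{C_2^{-1}a}-\bar q_a.
\end{equation}
The double products are
\begin{equation}\label{m2-eq}
\begin{aligned}
(X,Y,X')&:\ \m_2(g_b,f_a)=\de_{ab}\,\bar p_a, &\quad
(Y,X',Y')&:\ \m_2(f_b,g_a)=-\de_{ab}\,\bar q_a,\\
(X,X',Y')&:\ \m_2(f_b,p_a)=\de_{ab}\,f_a, &
(X,Y,Y')&:\ \m_2(q_b,f_a)=\de_{ab}\,f_a.
\end{aligned}
\end{equation}
The triple product for $(X,Y,X',Y')$ is the sum, over $k,m>0$ and $a\in A(k,m)$, of
the two terms
\begin{equation}\label{m3-eq}
\begin{aligned}
(f_{C_2^ma},\,g_{C_1^kC_2^ma},\,f_{C_1^ka})&\mapsto-\la^{-k}\mu^{-m}f_a,\\
(f_{C_1^ka},\,g_a,\,f_{C_2^ma})&\mapsto\la^k\mu^mf_{C_1^kC_2^ma}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We apply the rule of Sec.~\ref{Fukaya-sec} to the list in Lemma~\ref{polygon-lem}.

The lune to the left of $p_a$ has trivial holonomy and runs along $X'$ backwards,
so it contributes $-\bar p_a$. The lune to the right of $p_a$ runs along $X'$
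forwards and has holonomy $e^{-x_1/n}e^{x_2/n}=\la$. A clockwise quarter turn of
the plane takes the oriented curves $X,X'$ to $Y,Y'$, and replaces $\la C_1$ by
$\mu^{-1}C_2^{-1}$. This proves \eqref{m1-eq}.

The first row of \eqref{m2-eq} comes from the left and top triangles, and the
second row from the right and bottom ones. All four have trivial holonomy. The left
triangle runs backwards along $Y$ and $X'$, so its sign is
$(-1)^{|f_a|}(-1)^{|g_a|+|\bar p_a|}=1$. The top triangle runs forwards along $X'$
and backwards along $Y'$, so its sign is $(-1)^{|f_a|+|\bar q_a|}=-1$. The other
two have only corners of degree $0$.

The only odd corner of a quadrilateral is the one in $Y\cap X'$. So its sign is
$-1$ exactly when it runs along $X'$ to the left, that is, when $X$ is at the
bottom. In that case the holonomy is
$e^{(kx_1+my_1-kx_2-my_2)/n}=\la^{-k}\mu^{-m}$. In the other case all four
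directions are reversed, and the holonomy is $\la^k\mu^m$.
\end{proof}

\subsection{Proof of Theorem B}\label{proof-B-sec}

\emph{The bases.} First take $x_1=x_2$ and $y_1=y_2$. Then \eqref{m1-eq} describes
the Morse complexes of two circles. The cocycles $\sum_a p_a$ and $\sum_a q_a$ span
the cohomology in degree $0$, so they are isomorphisms $X\to X'$ and $Y\to Y'$. We
use them, for every value of the parameters, to identify the perturbed objects with
the unperturbed ones. All the $\bar p_a$ represent the same generator of
$H^1(L_1;\Z)$, and we take it as $\xi$. The second row of \eqref{m2-eq} says that
the three families called $f_a$ correspond to each other under our
identifications. The first formula in \eqref{m2-eq} says that the $g_a$ form the
dual basis. So the notation agrees with Sec.~\ref{Massey-sec}.

\medskip\noindent
\emph{The formula.} Now let $e^u\neq1$ and $e^v\ne1$, and regard $C_1,C_2$ as
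permutation matrices. The differentials \eqref{m1-eq} have the matrices
$\la C_1-1$ and $-(1-\mu^{-1}C_2^{-1})$. Since $C_1^n=C_2^n=1$, both are
invertible:
\begin{equation}\label{resolvent-eq}
\begin{aligned}
G&:=(\la C_1-1)^{-1}=\frac1{e^u-1}\sum_{0\le k<n}\la^kC_1^k,\\
H&:=(1-\mu^{-1}C_2^{-1})^{-1}=\frac1{e^v-1}\sum_{0<m\le n}\mu^mC_2^m.
\end{aligned}
\end{equation}
Thus $CF^*(X,X')$ and $CF^*(Y,Y')$ are acyclic. By the first row of \eqref{m2-eq},
the cochains in \eqref{MP-eq} for the triple $(f_c,g_b,f_a)$ are
$$h_1=\de_{ab}\sum_i G_{ia}\,p_i,\qquad h_2=\de_{bc}\sum_i H_{ib}\,q_i.$$
By the second row,
$$\MP(f_c,g_b,f_a)=\m_3(f_c,g_b,f_a)-\de_{ab}\,G_{ca}\,f_c-\de_{bc}\,H_{ab}\,f_a.$$
According to \eqref{r-coeff}, the last two terms contribute
\begin{equation}\label{GH-eq}
\sum_{a,c}G_{ca}\,e_{cc}\ot e_{aa}+\sum_{a,b}H_{ab}\,e_{ba}\ot e_{ab}
\end{equation}
to $r^{x_1x_2}_{y_1y_2}$. By \eqref{resolvent-eq}, these are the first two sums in
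\eqref{main-eq}. By \eqref{m3-eq}, the term $\m_3$ contributes the third sum. This
proves the formula, and in particular the tensor depends only on $u$ and $v$.

\medskip\noindent
\emph{Skew-symmetry.} Replacing $r(u,v)$ by $r^{21}(-u,-v)$ changes the sign of the
third sum in \eqref{main-eq}. In \eqref{GH-eq} it replaces $G$ by
$(\la^{-1}C_1^{-1}-1)^{-1}=-G-1$, and $H$ by $(1-\mu C_2)^{-1}=-H+1$. The two extra
terms $\mp\sum_a e_{aa}\ot e_{aa}$ cancel.

\medskip\noindent
\emph{The AYBE.} Take $X_i=L_1^{x_i}$ and $Y_i=L_2^{y_i}$, $i=1,2,3$, with generic
parameters, and now put
$$u=x_3-x_1,\quad u'=x_2-x_3,\quad v=y_3-y_2,\quad v'=y_2-y_1.$$
We work in any minimal model, so that $\m_1=0$ and $\m_3=\MP$. We have seen that
$\Hom^*(X_i,X_j)=\Hom^*(Y_i,Y_j)=0$ for $i\neq j$. Hence, in the two instances of
\eqref{ainf-eq} below, all terms with an inner $\m_2$ or $\m_4$ vanish.

For $X_3\xrightarrow{f_a}Y_1\xrightarrow{g_b}X_2\xrightarrow{f_c}Y_2
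\xrightarrow{g_d}X_3$ the relation reads
$$\m_2(\m_3(g_d,f_c,g_b),f_a)=\m_2(g_d,\m_3(f_c,g_b,f_a)).$$
Our bases are dual with respect to $\m_2$, so by \eqref{r-coeff} this means that
\begin{equation}\label{juggle-eq}
\m_3(g_d,f_c,g_b)=-\sum_a r_{cd,ab}(u',v')\,g_a.
\end{equation}
For $X_1\xrightarrow{f_a}Y_1\xrightarrow{g_b}X_2\xrightarrow{f_c}Y_2
\xrightarrow{g_d}X_3\xrightarrow{f_i}Y_3$ the relation reads
\begin{align*}
\m_3(\m_3(f_i,g_d,f_c),g_b,f_a)&-\m_3(f_i,g_d,\m_3(f_c,g_b,f_a))\\
&+\m_3(f_i,\m_3(g_d,f_c,g_b),f_a)=0.
\end{align*}
Taking the coefficient of $f_j$ with the help of \eqref{r-coeff} and
\eqref{juggle-eq}, we get
\begin{align*}
\sum_l\Big(r_{il,cd}(-u',v)\,r_{lj,ab}(u+u',v+v')
&-r_{cl,ab}(u+u',v')\,r_{ij,ld}(u,v)\\
&+r_{ij,al}(u,v+v')\,r_{cd,lb}(u',v')\Big)=0.
\end{align*}
This is the coefficient of $e_{ij}\ot e_{cd}\ot e_{ab}$ in \eqref{AYBE}. So the
AYBE holds for generic $(u,u',v,v')$, and therefore identically. \qed

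\begin{rem}
The order of the matrix indices in \eqref{r-def} is the one used in the proof of
Theorem B in \cite{LP}. The opposite order, which appears in
\cite[Sec.\ 1.3]{LP}, transposes both tensor factors. This turns \eqref{main-eq}
into the same formula for $(S,C_1,C_2^{-1},C_2(A))$, the structure of the mirror
image of $\Sigma$. So the set of solutions obtained does not depend on this
convention.
\end{rem}

\end{document}
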